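\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Lm}{\mathbf{L}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\UL}{\mathrm{UL}}

\begin{document}

\title{An Elementary Proof of the Uplink-Downlink Rate Tradeoff in Cooperating Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cellular network can buy downlink rate by spending uplink rate on channel feedback. Bergel, Perets and Shamai quantified this exchange. A mobile that hears $L$ antennas, with a coherence block of $T$ symbols, gains $T/L$ downlink bits per feedback bit. In an infinite planar network with path loss exponent $\alpha>2$, its rate grows at least as $\alpha/2-1$ times the logarithm of the feedback rate. We give a short, self-contained proof of both theorems. The mobiles round their channel gains, and the base stations apply scalar modulo precoding to a random channel drawn to agree with the reports. That channel has the distribution of the true one, so the quantizer enters the analysis only through its mean square error. The proof needs no dirty paper theorem, no rate distortion theory, no statistical model of the quantization error and no optimization of the bit allocation. It also gives explicit bounds at every SNR, with constants that do not depend on the size of the network.
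\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Cooperating base stations (BSs) can cancel interference in the downlink only to the extent that they know the channel. Under frequency division duplex, this channel state information (CSI) is reported by the mobiles, and the reports compete with uplink data. It is therefore natural to ask how much downlink rate one bit of feedback is worth.

For a single BS that uses zero forcing, Jindal \cite{jindal} showed that a number of feedback bits proportional to the logarithm of the SNR preserves the full multiplexing gain. Bergel, Perets and Shamai \cite{bps} treated cooperating networks with unequal channel strengths. They proved a linear exchange between feedback rate and downlink rate under limited connectivity, and a logarithmic one in infinite networks. A companion paper \cite{bps2} obtains the linear exchange with linear zero forcing, for one BS with equal channel strengths. We know of no other proof of the infinite network theorem.

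The proof in \cite{bps} has four stages. It first models the quantization error as independent of the quantized channel, using rate distortion theory or a dithered quantizer. It then invokes an extension of dirty paper coding \cite{costa} to noise that depends on the signal \cite{bys,bys2}. Next it allocates the feedback bits by Lagrange multipliers, and finally it estimates the resulting sums. The rate bound contains an effective channel gain whose distribution depends on the quantizers and on the encoding order, and which is not estimated explicitly.

In this work we derive both theorems from one inequality: a mobile whose report has mean square error $D$ can be served at the rate $\log_2\big(\sigma^2/(\rho^{-1}+D)\big)-4$, where $\rho$ is the normalized transmission power and $\sigma^2$ is the mean gain from the mobile's own antenna. Two observations make its proof short. First, the output of a scalar modulo precoder is uniform and independent of all channel quantities. Hence, the power of the residual interference is controlled by $D$ alone, however the error depends on the report. Second, the BSs may precode for a \emph{sample} from the conditional distribution of the channel given the reports. The effective gains are then distributed as with perfect CSI, and a determinant inequality bounds them once for all quantizers.

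The individual tools are known. The precoder is that of Tomlinson \cite{tomlinson} and Harashima and Miyakawa \cite{harashima}, combined with a triangular decomposition as in \cite{ginis,caire}. Its analysis through uniformity and entropy follows \cite{wesel,erez}, and is a scalar relative of the lattice argument in \cite{bys2}. It was studied with quantized CSI in \cite{sunlei,sunmckay}, and a version of it appears in the simulations of \cite{bps}. Reconstruction that retains the source distribution is known as distribution preserving quantization \cite{li}, and posterior sampling of CSI for multi-user precoding was recently considered by Park et al.\ \cite{park}. The determinant inequality is an instance of a standard bound on the Mahler measure \cite{mahler}. The mixing of encoding orders is the greedy argument of Edmonds \cite{edmonds}, familiar from multiple access channels \cite{tse}. From \cite{bps} we keep the idea of reporting the nearest antennas with a common step size, and that of concentrating the feedback in a fraction of the blocks. Our contribution is the combination of these tools into a direct proof.

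Section \ref{sec:model} describes the model and Section \ref{sec:results} states the results. Section \ref{sec:proof} contains the whole proof. Section \ref{sec:numeric} evaluates the bounds in two examples, and Section \ref{sec:conclusions} concludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{System model \& Preliminaries}\label{sec:model}

We use the model of \cite{bps}. Fully cooperating BSs, with $M$ antennas in all, transmit to $N\le M$ single antenna mobiles:
\begin{equation}\label{e:model}
\yv=\sqrt{\rho}\,\Hm\xv+\nv,\qquad E\|\xv\|^2\le N .
\end{equation}
The noise has independent $\mathcal{CN}(0,1)$ entries. The gains $h_{i,j}\sim\mathcal{CN}(0,\sigma_{i,j}^2)$ are independent, and are drawn afresh for each block of $T$ symbols. We write $\hv_i$ for row $i$ of $\Hm$.

In each block, mobile $i$ reports on $\hv_i$ over an error free link. A feedback rate of $F_i$ allows an average of $TF_i$ bits per block. As in \cite{bps}, the BSs and the mobiles have common randomness (used there for dithering), and the receivers have perfect CSI. For decoding, a mobile needs only the effective gain of its own data stream, which is also given to it in \cite{bps}. The downlink rates $R_1,\ldots,R_N$ below are always achieved \emph{simultaneously}. An infinite network is the limit of growing finite parts of a fixed layout.

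Three further conditions are used in the proof in \cite{bps}, and we make them explicit.

\emph{1) Full rank.} The antennas can be numbered so that $\sigma_{i,i}>0$ for every mobile $i$, and we fix such a numbering. This is equivalent to $\Hm$ having rank $N$ almost surely, which \cite{bps} needs for its effective gains to be nonzero. The condition is automatic in Theorem \ref{th:infinite}. It cannot be omitted from Theorem \ref{th:finite}, because the multiplexing gains sum to at most the rank.

\emph{2) Uplink rate.} The uplink rate per mobile satisfies
\begin{equation}\label{e:uplink}
R_\UL\ge\frac1N E\log_2\det\left(I+\kappa_\UL\rho\,\Hm_\UL^H\Hm_\UL\right)\ge\log_2\rho-c_\UL ,
\end{equation}
where $\Hm_\UL$ is the $M\times N$ Rayleigh uplink channel, $\kappa_\UL>0$ is fixed, and $c_\UL$ does not depend on $\rho$ or $N$. The second inequality follows by dropping $I$, provided that $\frac1N E\log_2\det(\Hm_\UL^H\Hm_\UL)$ is bounded below, as is assumed in \cite{bps}. (By (\ref{e:prefix}) below, applied to $\Hm_\UL^H$, this holds whenever the uplink variances from mobile $i$ to antenna $i$ are bounded away from zero.)

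\emph{3) Finite density.} In Theorem \ref{th:infinite}, there is a constant $b_i$ such that, for every $d>0$, at most $b_id^2$ antennas lie within distance $d$ of mobile $i$.

We denote both discrete and differential entropy by $\ent$. We use three textbook facts of information theory \cite{cover,gallager}. Random codes achieve every rate below the mutual information of a memoryless channel. A discrete variable $K$ has a prefix code of mean length at most $\ent(K)+1$. A complex variable $Z$ with a density satisfies
\begin{equation}\label{e:maxent}
\ent(Z)\le\log_2\left(\pi e\,E|Z|^2\right).
\end{equation}

Finally, $\sV$ is the square of complex numbers with real and imaginary parts in $[-\frac12,\frac12)$, and $[z]$ is the point of $\sV$ that differs from $z$ by a Gaussian integer. Note that $|[z]|\le|z|$. A uniform variable on $\sV$ has mean $0$, power $1/6$ and entropy $0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
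\section{Uplink-Downlink rate tradeoff}\label{sec:results}

The limits in the next two theorems are the assertions of \cite[Theorems 1 and 2]{bps}. In each case we also state a bound at finite SNR from which they follow.

\begin{theorem}[Limited connectivity]\label{th:finite}
Suppose that $\sigma_{i,j}=0$ outside a set of $L_i$ antennas. Then mobile $i$ can achieve
\begin{equation}\label{e:finite}
R_i\ge\min\left\{\log_2\rho,\ \frac{TF_i}{L_i}\right\}-c_i ,
\end{equation}
where $c_i$ depends only on $L_i$ and the variances in row $i$. For every fixed $F_i>0$ it can achieve
\begin{equation}\label{e:finiteA}
\liminf_{\rho\to\infty}\frac{R_i}{F_i}\ge\frac{T}{L_i},
\end{equation}
and for $F_i=rR_\UL$, with $r>0$ fixed, it can achieve
\begin{equation}\label{e:finiteB}
\liminf_{\rho\to\infty}\frac{R_i}{\log_2\rho}\ge\min\left\{1,\frac{rT}{L_i}\right\}.
\end{equation}
\end{theorem}

\begin{theorem}[Infinite network]\label{th:infinite}
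Suppose that $\sigma_{i,j}^2=d_{i,j}^{-\alpha}$, where $\alpha>2$ and $d_{i,j}$ is the distance from mobile $i$ to antenna $j$.\footnote{The statement in \cite{bps} includes a factor $\rho$ in this variance. That factor is already present in (\ref{e:model}), and the proof in \cite{bps} uses $d_{i,j}^{-\alpha}$.} If $TF_i\ge\alpha+5$, then for all $N$ and $M$ mobile $i$ can achieve
\begin{equation}\label{e:infinite}
R_i\ge\min\left\{\log_2\rho,\ \left(\frac\alpha2-1\right)\log_2(TF_i)\right\}-c_i ,
\end{equation}
where $c_i$ depends only on $\alpha$, $b_i$ and $d_{i,i}$. In particular, in the infinite network,
\begin{equation}\label{e:infiniteA}
\liminf_{F_i\to\infty}\,\liminf_{\rho\to\infty}\frac{R_i}{\log_2F_i}\ge\frac\alpha2-1 ,
\end{equation}
and for $F_i=rR_\UL$, with $r>0$ fixed,
\begin{equation}\label{e:infiniteB}
\liminf_{\rho\to\infty}\frac{R_i}{\log_2\log_2\rho}\ge\frac\alpha2-1 .
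\end{equation}
\end{theorem}

Both theorems are obtained with scalar uniform quantization, which is the more restrictive of the two cases in \cite{bps}. They are consequences of the following bound, in which the quantizers are arbitrary.

\begin{proposition}\label{prop:main}
Suppose that each mobile $i$ reports a function $\hat\hv_i$ of $\hv_i$, and that $E\|\hv_i-\hat\hv_i\|^2\le D_i$. Then the mobiles can simultaneously achieve
\begin{equation}\label{e:main}
R_i\ge\log_2\frac{\sigma_{i,i}^2}{\rho^{-1}+D_i}-4 .
\end{equation}
\end{proposition}

\begin{IEEEproof}[Proof of the theorems and the proposition]
See Section \ref{sec:proof}.
\end{IEEEproof}

The guarantee (\ref{e:main}) for one mobile involves neither the number of other mobiles nor the quality of their reports. This matters for the meaning of the theorems. Read literally, for each fixed $i$, the limits (\ref{e:finiteA}), (\ref{e:infiniteA}) and (\ref{e:infiniteB}) could be met by serving mobile $i$ alone in a fraction $2^{-i}$ of the blocks. At any given SNR, such a schedule leaves almost nothing to most mobiles of a large network. The bounds (\ref{e:finite}) and (\ref{e:infinite}) cannot be met in this way. For example, if $b_i$ and $d_{i,i}$ are bounded, then (\ref{e:infinite}) holds for all mobiles with one constant.

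We do not try to optimize the additive constants. Nor do we treat \cite[Proposition 1]{bps}, which computes the slope of the particular lower bound constructed there.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{th:finite} and \ref{th:infinite}}\label{sec:proof}

Subsection \ref{sub:quant} counts the bits needed to round one gain. Subsections \ref{sub:scheme} and \ref{sub:order} prove Proposition \ref{prop:main}, and Subsection \ref{sub:rates} combines the two results.

\subsection{Channel quantization scheme}\label{sub:quant}

\begin{lemma}\label{lem:round}
Let $E|h|^2\le v$ and $0<\xi^2\le v$. Round the real and imaginary parts of $h$ to the nearest multiple of $2\xi$. The squared error is at most $2\xi^2$, and the result can be sent with an average of at most $\log_2(v/\xi^2)+5$ bits.
\end{lemma}

\begin{IEEEproof}
Each part moves by at most $\xi$. Write the result as $2\xi K$, where $K$ is a Gaussian integer. The integer nearest to a real number $t$ has modulus at most $2|t|$, so $|K|\le|h|/\xi$. Let $U$ be uniform on $\sV$ and independent of $K$. By (\ref{e:maxent}),
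\[
\ent(K)=\ent(K+U)\le\log_2\left(\pi e\left(\frac{v}{\xi^2}+\frac16\right)\right)\le\log_2\frac{v}{\xi^2}+4 ,
\]
since $7\pi e/6<16$. A prefix code adds at most one bit.
\end{IEEEproof}

\subsection{Downlink transmission scheme}\label{sub:scheme}

Let $\hat\Hm$ be the matrix of reports. In each block the BSs use the common randomness to draw a matrix $\Gm$, with rows $\gv_i$, from the conditional distribution of $\Hm$ given $\hat\Hm$. (For rounded reports, each reported gain is redrawn from its Gaussian distribution restricted to the reported cell, and each unreported gain is redrawn without restriction.) The pairs $(\Gm,\hat\Hm)$ and $(\Hm,\hat\Hm)$ have the same distribution. Hence, $\Gm$ is distributed as $\Hm$, and
\begin{equation}\label{e:resample}
E\|\hv_i-\gv_i\|^2\le2E\|\hv_i-\hat\hv_i\|^2+2E\|\gv_i-\hat\hv_i\|^2\le4D_i .
\end{equation}

Gram--Schmidt orthogonalization gives $\Gm=\Lm\Qm$, where $\Lm=(\ell_{i,k})$ is $N\times N$ and lower triangular, and $\Qm$ has orthonormal rows. We call $\ell_i=\ell_{i,i}>0$ the effective gain of mobile $i$. Let the code symbols $u_1,\ldots,u_N$ be uniform on $\sV$, and independent of each other and of $(\Hm,\Gm)$. The BSs transmit
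\begin{equation}\label{e:precoder}
\xv=\Qm^H\sv,\qquad s_i=\Big[u_i-\sum_{k<i}\frac{\ell_{i,k}}{\ell_i}s_k\Big].
\end{equation}
The power constraint always holds, as $\|\xv\|^2=\|\sv\|^2\le N/2$.

Given $\Hm$, $\Gm$ and $s_1,\ldots,s_{i-1}$, the symbol $s_i$ is a cyclic shift of $u_i$, and so it is uniform on $\sV$. Thus $\sv$ is independent of $(\Hm,\Gm)$, and $E[\sv\sv^H]=I/6$. Mobile $i$ receives
\[
\frac{y_i}{\sqrt\rho}=\sum_{k\le i}\ell_{i,k}s_k+w_i,\qquad w_i=(\hv_i-\gv_i)\Qm^H\sv+\frac{n_i}{\sqrt\rho}.
\]
Averaging first over $\sv$ and $n_i$, and then using (\ref{e:resample}), we get
\begin{equation}\label{e:noise}
E|w_i|^2=\tfrac16E\|(\hv_i-\gv_i)\Qm^H\|^2+\rho^{-1}\le D_i+\rho^{-1}.
\end{equation}

The mobile computes $y_i'=[y_i/(\sqrt\rho\,\ell_i)]$, which equals $[u_i+w_i/\ell_i]$ by (\ref{e:precoder}). Given $y_i'$, the variables $u_i$ and $[w_i/\ell_i]$ determine each other by an area preserving map. Therefore,
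\[
\ent(u_i\mid y_i',\ell_i)\le\ent\big([w_i/\ell_i]\,\big|\,\ell_i\big)\le E\log_2\frac{\pi e\,E\big(|w_i|^2\,\big|\,\ell_i\big)}{\ell_i^2},
\]
where the last step uses (\ref{e:maxent}) and $|[z]|\le|z|$. Since $\ent(u_i)=0$, concavity of the logarithm and (\ref{e:noise}) give
\begin{equation}\label{e:information}
I(u_i;y_i',\ell_i)\ge E\log_2\ell_i^2-\log_2\big(\pi e(\rho^{-1}+D_i)\big).
\end{equation}

To achieve these rates, draw independent random codebooks for the mobiles, and code across blocks, separately for each of the $T$ positions in a block. Averaged over the other codebooks, the channel from $u_i$ to $(y_i',\ell_i)$ is memoryless. At rates below the mutual informations, the expected sum of the $N$ error probabilities thus tends to zero, and some choice of codebooks serves all mobiles at once.

\subsection{Choice of the encoding order}\label{sub:order}

It remains to bound $E\log_2\ell_i^2$, which no longer depends on the feedback. The mobiles can be encoded in any order $\tau$. Let $\ell_i^\tau$ be the resulting gain of mobile $i$, and put
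\[
\delta_i^\tau=E\log_2(\ell_i^\tau)^2-E\log_2|h_{i,i}|^2 .
\]

\begin{lemma}\label{lem:order}
There is a probability distribution $(p_\tau)$ on the orders such that $\sum_\tau p_\tau\delta_i^\tau\ge0$ for every $i$.
\end{lemma}

\begin{IEEEproof}
Consider first the order $1,\ldots,N$. Let $\Gm_k$ consist of the first $k$ rows of $\Gm$, and $\Am_k$ of the first $k$ columns of $\Gm_k$. Then $\det\Am_k=g_{k,k}\det\Am_{k-1}+B_k$, where $\det\Am_0=1$ and $B_k$ does not involve $g_{k,k}$. The phase of $g_{k,k}$ is uniform, and independent of its modulus and of the other entries. By Jensen's formula, the mean of $\log_2|az+b|$ over the circle $|z|=1$ is $\log_2\max\{|a|,|b|\}\ge\log_2|a|$. Averaging over the phase therefore gives
\[
E\log_2|\det\Am_k|^2\ge E\log_2|g_{k,k}|^2+E\log_2|\det\Am_{k-1}|^2 .
\]
Also, $\prod_{i\le k}\ell_i^2=\det(\Gm_k\Gm_k^H)\ge|\det\Am_k|^2$ by the Cauchy--Binet formula. Hence,
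\begin{equation}\label{e:prefix}
\sum_{i\le k}E\log_2\ell_i^2=E\log_2\det(\Gm_k\Gm_k^H)\ge\sum_{i\le k}E\log_2|h_{i,i}|^2 .
\end{equation}
Since $\ell_i\le\|\gv_i\|$, this also shows that each $E\log_2\ell_i^2$ is finite. Renumbering the mobiles together with their own antennas, we obtain $\sum_{m\le k}\delta^\tau_{\tau(m)}\ge0$ for every order $\tau$ and every $k$.

Suppose that the convex hull of the vectors $\delta^\tau$ misses the nonnegative orthant. A separating hyperplane then gives weights $\lambda_i\ge0$ with $\sum_i\lambda_i\delta_i^\tau<0$ for all $\tau$. Choose $\tau$ to list the weights in decreasing order, and set $\lambda_{\tau(N+1)}=0$. Summation by parts gives
\[
\sum_i\lambda_i\delta_i^\tau=\sum_{k=1}^N\big(\lambda_{\tau(k)}-\lambda_{\tau(k+1)}\big)\sum_{m\le k}\delta^\tau_{\tau(m)}\ge0 ,
\]
a contradiction.
\end{IEEEproof}

Now use order $\tau$ in a fraction $p_\tau$ of the blocks. We have $E\log_2|h_{i,i}|^2=\log_2(e^{-\gamma}\sigma_{i,i}^2)$, where $\gamma$ is Euler's constant. By (\ref{e:information}) and Lemma \ref{lem:order}, the mutual information of mobile $i$, averaged over the orders, is at least
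\[
\log_2\frac{\sigma_{i,i}^2}{\rho^{-1}+D_i}-\log_2(\pi e^{1+\gamma}).
\]
As $\pi e^{1+\gamma}=15.2\ldots<16$, this proves Proposition \ref{prop:main}.\hfill$\blacksquare$

\subsection{Rate lower bound}\label{sub:rates}

We apply Proposition \ref{prop:main} in the following form. If $D_i\le C_i2^{-t}$, then $\rho^{-1}+D_i\le(1+C_i)\max\{\rho^{-1},2^{-t}\}$, and so
\begin{equation}\label{e:minform}
R_i\ge\min\{\log_2\rho,\,t\}-c_i,\qquad c_i=4+\log_2\frac{1+C_i}{\sigma_{i,i}^2}.
\end{equation}

\subsubsection{Proof of Theorem \ref{th:finite}}
Let $v=\max_j\sigma_{i,j}^2$, and give each of the $L_i$ gains $t=TF_i/L_i$ bits. If $t\ge5$, Lemma \ref{lem:round} with $\xi^2=2^{5-t}v$ yields
\begin{equation}\label{e:Dfinite}
D_i\le64L_iv\,2^{-t}.
\end{equation}
If $t<5$, the report $\hat\hv_i=0$ satisfies the same bound. Thus (\ref{e:minform}) gives (\ref{e:finite}). Substituting $F_i\ge r(\log_2\rho-c_\UL)$ in (\ref{e:finite}) gives (\ref{e:finiteB}).

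For fixed $F_i$, run the scheme in only a fraction $\eta$ of the blocks, with feedback rate $F_i/\eta$ in those blocks. By (\ref{e:finite}),
\[
R_i\ge\min\{\eta\log_2\rho,\ TF_i/L_i\}-\eta c_i .
\]
The choice $\eta=(\log_2\rho)^{-1/2}$, common to all mobiles, gives (\ref{e:finiteA}).\hfill$\blacksquare$

\subsubsection{Proof of Theorem \ref{th:infinite}}
Put $\beta=\alpha/2>1$. If the $j$-th nearest antenna to mobile $i$ is at distance $d$, then $j\le b_id^2$. Its gain therefore has variance at most $v_j=(b_i/j)^\beta$. The mobile rounds the gains of its nearest
\[
L=\lfloor TF_i/(\alpha+5)\rfloor\ge1
\]
antennas (or of all antennas, if $M<L$) with $\xi^2=v_L$. The remaining entries of $\hat\hv_i$ are zero. By Lemma \ref{lem:round} and $L^L/L!\le e^L\le4^L$, the mean number of bits is at most
\[
\sum_{j=1}^L\left(\beta\log_2\frac Lj+5\right)=\beta\log_2\frac{L^L}{L!}+5L\le(\alpha+5)L\le TF_i .
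\]
The mean square error satisfies
\begin{equation}\label{e:Dinfinite}
D_i\le2Lv_L+\int_L^\infty\left(\frac{b_i}{z}\right)^\beta dz=b_i^\beta\left(2+\frac1{\beta-1}\right)L^{1-\beta}.
\end{equation}
Since $L\ge TF_i/(2\alpha+10)$, we have $D_i\le C_i(TF_i)^{1-\beta}$, where $C_i$ depends only on $\alpha$ and $b_i$. Thus (\ref{e:minform}) gives (\ref{e:infinite}).

This bound does not involve $N$ or $M$, so it persists as $N\to\infty$. Letting $\rho\to\infty$ and then $F_i\to\infty$ gives (\ref{e:infiniteA}). Substituting $F_i\ge r(\log_2\rho-c_\UL)$ gives $R_i\ge(\beta-1)\log_2\log_2\rho-O(1)$, and hence (\ref{e:infiniteB}).\hfill$\blacksquare$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Numerical example}\label{sec:numeric}

To indicate the size of the constants, we take $T=180$, as in \cite{bps}. Suppose first that each mobile hears $L_i=6$ antennas with unit variances, that $\rho$ is $40$~dB, and that $F_i=0.6$ bits per symbol. Then (\ref{e:Dfinite}) gives $D_i\le384\cdot2^{-18}$, and (\ref{e:main}) guarantees $5.3$ bits per symbol to every mobile, in a network of any size.

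Next, place the antennas on a square grid of spacing $\sqrt2$, with one mobile at the center of each square, and let $\alpha=4$. We can take $d_{i,i}=1$ and $b_i=4$. If $20F_i$ is a positive integer, then (\ref{e:Dinfinite}) gives $D_i\le2.4/F_i$, and every mobile achieves $\log_2F_i-5.3$ for large $\rho$. This has the slope stated in Theorem \ref{th:infinite}, but it is positive only at very large feedback rates. At practical rates, the simulations in \cite{bps} are the better guide.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:conclusions}

We have derived both rate balancing theorems of \cite{bps} from a single bound, which ties the rate of a mobile to the mean square error of its own report. The two regimes differ only in how fast that error decays. It decays exponentially in the feedback rate when finitely many antennas are heard, and as the power $1-\alpha/2$ of the feedback rate in an infinite planar network.

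Like the results of \cite{bps}, these are achievability bounds under perfect receiver CSI. Matching upper bounds and the cost of channel estimation are not addressed here.

\end{document}
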